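\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rrad}{\mathcal{M}_{\mathcal{R}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Real Roots from Finite Free Cumulants:\\ Repeated Differentiation, Heat Flow and Real-Rooted Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

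\begin{abstract}
We prove that a real polynomial has only real roots whenever its finite free cumulants satisfy $\kappa_2>0$ and $|\kappa_n|\leq 15^{2-n}\kappa_2^{n/2}$ for $n\geq 3$. The condition does not involve the degree, and $15$ cannot be replaced by $7$.

The criterion applies to real polynomials with non-real roots. Suppose that such a polynomial has degree $d$, roots in the unit disc, and variance $v$. If it is differentiated down to degree at most $c_0|v|^3d$, then all the remaining roots are real when $v>0$, and at most one is real when $v<0$. The exponent $3$ is optimal for real-rootedness. Under the backward heat flow all the roots become real by time $O(1/d)$, where de Bruijn's theorem gives time $1$.

Finally, we show that every sufficiently large free convolution power of a compactly supported measure is a real-rooted limit in the sense of Arizmendi, Garza-Vargas and Perales \cite{AGP}.
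\end{abstract}

\section{Introduction}

Finite free probability \cite{MSS,Mar} regards a polynomial of degree $d$ as a random variable, and certain classical operations on polynomials as finite versions of the free convolutions. Its natural coordinates are the finite free cumulants $\kappa^d_1,\dots,\kappa_d^d$ of Arizmendi and Perales \cite{AP}. They determine a monic polynomial, they are additive under the convolution $\boxplus_d$, and they tend to free cumulants as $d$ grows. In \cite{AGP} they were used to describe both the limiting root distributions and their corrections of order $1/d$.

Real-rootedness usually enters this theory as a hypothesis, which the theorems of Walsh, Szeg\H{o} and Rolle then carry along. This leaves out polynomials that are defined by their cumulants, such as fractional convolution powers and the canonical approximations of a measure in \cite[Section 5]{AGP}. It also leaves out polynomials that start with non-real roots. The question addressed here is when real-rootedness can be read off from the cumulants in a way that is uniform in the degree. We now summarize our results; the notation is explained in Section \ref{sec:prelim}.
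\bigskip

\noindent\textbf{A criterion for real roots.} The Hermite polynomials are those whose cumulants of order three and higher vanish. For fixed $d$, a small real perturbation of them is real-rooted by continuity. Our main result is that the size of the allowed perturbation does not shrink with $d$.

\begin{theorem}[Real roots from cumulants]\label{thm:main}
Let $p$ be a real monic polynomial of degree $d\geq2$, write $\kappa_n=\kappa_n^d(p)$, and assume that $\kappa_2>0$. If
\begin{equation}\label{eq:criterion}
\sum_{n\geq 3}\binom{n+1}{3}\Big(\frac73\Big)^{n-2}\frac{|\kappa_n|}{\kappa_2^{n/2}}<1,
\end{equation}
then $p$ has $d$ distinct real roots. In particular, this holds if $|\kappa_n|\leq 15^{2-n}\kappa_2^{n/2}$ for $3\leq n\leq d$.
\end{theorem}

The last assertion is false with $7$ in place of $15$ (Example \ref{ex:seven}). Theorem \ref{thm:main} is a special case of Theorem \ref{thm:general}, which also places each root between two consecutive quantiles of a probability measure.

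The closest earlier result is due to Bercovici and Voiculescu \cite{BV}. They showed that a small analytic perturbation of the $R$-transform of the semicircle law is again the $R$-transform of a probability measure, and this is the limit of Theorem \ref{thm:main} as $d\to\infty$. The limit does not imply the finite statement. For instance, the free cumulants of a probability measure can be the finite free cumulants of a polynomial with non-real roots \cite[Remark 6.5]{AP}.
\bigskip

\noindent\textbf{Polynomials with non-real roots.} For a real polynomial $p$ with complex roots $\lambda_1,\dots,\lambda_d$ and mean $m_1=\frac1d\sum_i\lambda_i$, put
\[
\Var(p):=\frac1d\sum_{i=1}^d(\lambda_i-m_1)^2,\qquad W(p):=\frac1d\sum_{i=1}^d|\lambda_i-m_1|^2,\qquad \rad(p):=\max_i|\lambda_i-m_1|.
\]
The variance is real and can have either sign.

The P\'olya--Wiman theorem \cite{CCS,Kim} states that a real entire function of order less than two with finitely many non-real zeros has only real zeros after enough differentiations. The next theorem is a quantitative counterpart for polynomials. Every root may be non-real at the start, and a positive proportion of the degree remains at the end.

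\begin{theorem}[Repeated differentiation]\label{thm:derivatives}
There is an absolute constant $c_0>0$ with the following property. Let $p$ be a real polynomial of degree $d$ with all its roots in the closed unit disc, and let
\[
1\leq \ell\leq c_0\,|\Var(p)|^3\,d .
\]
If $\Var(p)>0$, then $D^{d-\ell}p$ has $\ell$ distinct real roots. If $\Var(p)<0$, then $D^{d-\ell}p$ has at most one real root.
\end{theorem}

The exponent $3$ in the first case cannot be lowered (Example \ref{ex:cubic}). When the degree $\ell$ is fixed, convergence to Hermite polynomials is known in several settings \cite{GORZ,HS}. When $\ell$ is proportional to $d$, limiting distributions of complex roots have been studied under independence or radial symmetry assumptions; see \cite{HP,Jal,OR} and the references there. We are not aware of an earlier result giving exact real-rootedness in this regime.

For real-rooted polynomials, differentiation corresponds in the limit to free convolution powers \cite{Ste,HK,AGP}. Theorem \ref{thm:derivatives} extends this to deterministic sequences with non-real roots.

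\begin{corollary}\label{cor:limit}
Let $p_d$ be real polynomials of degree $d$ with roots in the closed unit disc. Assume that $m_n(p_d)\to m_n$ for every $n$, and let $(\kappa_n)_{n\geq1}$ be the free cumulants of the sequence $(m_n)_{n\geq 1}$. If $0<\theta<c_0\kappa_2^3$, then the root distributions of $(D^{d-\lfloor\theta d\rfloor}p_d)(\theta x)$ converge weakly to a probability measure on $\R$ with free cumulants $\kappa_n/\theta$.
\end{corollary}

Our second application concerns the backward heat flow. If the roots of a real polynomial $p$ lie in the strip $|\Im z|\leq w$, then $e^{-sD^2/2}p$ is real-rooted for $s\geq w^2$, by a theorem of de Bruijn \cite{dB}. For roots in a disc, a time smaller by a factor of order $d$ suffices.

\begin{theorem}[Heat flow]\label{thm:heat}
Let $p$ be a real polynomial of degree $d\geq2$. Then $e^{-sD^2/2}p$ is real-rooted for all $s\geq 1602\,\rad(p)^2/d$.
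\end{theorem}

The order of this bound is optimal. The time scale $1/d$ is the one on which limiting root distributions evolve; see \cite{HJK,Jal}.

The third application is a condition of Lyapunov type. The weights in it need not be integers or positive, so it covers fractional powers and deconvolution.

\begin{theorem}[Sums, differences and real powers]\label{thm:sums}
Let $p_1,\dots,p_N$ be real monic polynomials of degree $d\geq2$, and let $t_1,\dots,t_N\in\R$. Assume that $V:=\sum_j t_j\Var(p_j)>0$ and that
\begin{equation}\label{eq:L}
L:=|V|^{-3/2}\,\max_j\rad(p_j)\sum_{j}|t_j|\,W(p_j)
\end{equation}
is at most $10^{-4}$. Then the monic polynomial with cumulants $\sum_jt_j\kappa_n^d(p_j)$ has $d$ distinct real roots.
\end{theorem}

In particular, if $p$ is real-rooted and $\Var(p)>0$, then $p^{\boxplus_d t}$ is real-rooted for all real $t\geq 10^8\rad(p)^2/\Var(p)$, in every degree.
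\bigskip

\noindent\textbf{Real-rooted limits.} Given a compactly supported probability measure $\mu$ on $\R$, let $p_d(\mu)$ be the monic polynomial of degree $d$ whose finite free cumulants are the first $d$ free cumulants of $\mu$. As in \cite{AGP}, we write $\mu\in\rrad$ when $p_d(\mu)$ is real-rooted for all $d$. This is the hypothesis under which \cite[Theorem 1.6]{AGP} computes the infinitesimal distribution. The examples given there are generated by Dirac, semicircular and Marchenko--Pastur laws. Further real-rooted approximations of freely infinitely divisible laws come from the Laguerre--P\'olya class \cite{Cam,CJ}. We show that $\rrad$ contains a whole neighborhood of the semicircle law.

\begin{theorem}[Real-rooted limits]\label{thm:limits}
The following hold.
\begin{enumerate}[(i)]
\item Every real sequence $(\kappa_n)_{n\geq1}$ with $\kappa_2>0$ that satisfies \eqref{eq:criterion} is the sequence of free cumulants of a measure in $\rrad$.
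\item If $\mu$ has variance $\sigma^2>0$ and is supported within distance $r$ of its mean, then $\mu^{\boxplus t}\in\rrad$ for all $t\geq10^8r^2/\sigma^2$.
\item If $\mu$ is freely infinitely divisible with variance $\sigma^2>0$, and its free L\'evy measure is supported in $(-\sigma/3,\sigma/3)$, then $\mu\in\rrad$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
These conditions are sufficient but not necessary, and we do not characterize $\rrad$. The constants in the applications are far from optimal. Our method also does not settle the conjectures in \cite{LR,Hei} or the real-rootedness of the finite free commutator \cite{CMP}.
\end{remark}

The proof writes $p$ as a contour integral and counts sign changes by means of saddle points. This strategy is classical, and for large degrees it has been applied to other Sheffer sequences \cite{CFKT}. The new point is an exact argument for the sign, which works in every degree and needs no separate analysis at the edges. We follow a steepest descent path only until its angle to the real axis has been halved, and then close the contour along a circle.

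Section \ref{sec:prelim} collects notation and classical tools. Section \ref{sec:main} proves Theorem \ref{thm:main}. In Section \ref{sec:complex} we bound the cumulants of polynomials with complex roots, and deduce Theorems \ref{thm:derivatives}, \ref{thm:heat} and \ref{thm:sums}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:limits} and the examples showing sharpness. The case of negative variance is treated in Appendix \ref{app:negative}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Polynomials.} We write $D$ for differentiation and $(d)_n=d(d-1)\cdots(d-n+1)$. A monic polynomial with roots $\lambda_1,\dots,\lambda_d$ is written as $p(x)=\sum_{n=0}^d(-1)^na_nx^{d-n}$. Thus $a_n=e_n(\lambda_1,\dots,\lambda_d)$ is the $n$-th elementary symmetric polynomial in the roots. The moments of $p$ are $m_n(p)=\frac1d\sum_i\lambda_i^n$.

\subsection{Finite free cumulants}

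The \emph{symbol} of $p$ is
\[
\hat p(g):=\sum_{n=0}^d\frac{a_n}{(d)_n}(-dg)^n,\qquad\text{so that}\qquad p(x)=\hat p(D/d)\,x^d .
\]
By the exponential formula, the coefficient-cumulant relation of \cite{AP} is equivalent to
\begin{equation}\label{eq:symbol}
\hat p(g)=\exp\Big(-d\sum_{n=1}^d\kappa_n^d(p)\frac{g^n}{n}\Big)\pmod{g^{d+1}},
\end{equation}
and we take this as the definition of the cumulants. The polynomials $p\boxplus_dq$ and $p^{\boxplus_dt}$ have cumulants $\kappa_n^d(p)+\kappa_n^d(q)$ and $t\kappa_n^d(p)$, respectively. The following known facts are immediate from \eqref{eq:symbol}.
\begin{enumerate}[(a)]
\item Translating the roots changes only $\kappa_1^d$. Multiplying them by $t$ multiplies $\kappa_n^d$ by $t^n$. Moreover $\kappa_2^d(p)=\frac{d}{d-1}\Var(p)$.
\item The operator $e^{-sD^2/2}$ adds $ds$ to $\kappa_2^d$ and fixes the other cumulants.
\item The monic multiple of $D^{d-\ell}p$ is $\hat p(D/d)x^\ell$. After its roots are multiplied by $t=d/\ell$, its cumulants in degree $\ell$ are $t\kappa_n^d(p)$, for $1\leq n\leq\ell$.
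\end{enumerate}

The free cumulants $\kappa_n$ of a sequence $(m_j)$, and its $R$-transform $R(g)=\sum_{n\geq1}\kappa_ng^{n-1}$, are determined by the Lagrange form of the moment-cumulant formula \cite{NS}:
\begin{equation}\label{eq:lagrange}
m_j=\frac{1}{j+1}\,[g^j]\,\big(1+gR(g)\big)^{j+1}.
\end{equation}
As $d\to\infty$, all moments of a sequence of polynomials converge if and only if all its finite free cumulants do, and the limits are related by \eqref{eq:lagrange} \cite{AP,AGP}. This statement is algebraic and does not require real roots.

\subsection{An integral formula}

Let $R(g)=\sum_{n\geq1}\kappa_ng^{n-1}$ have real coefficients and converge in a disc centered at $0$. Let $p_d$ be the monic polynomial with cumulants $\kappa_1,\dots,\kappa_d$. For $z\in\R$, and for $g\neq0$ with $\arg g\in[0,\pi]$, define
\[
\Phi(g):=\sum_{n\geq1}\kappa_n\frac{g^n}{n},\qquad K(g):=\frac1g+R(g),\qquad h_z(g):=zg-\Phi(g)-\log g .
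\]
Then $h_z'=z-K$. Comparing coefficients gives $p_d(z)=\frac{d!}{d^d}[g^d]\,e^{dzg}\hat p_d(g)$. By \eqref{eq:symbol}, Cauchy's formula and symmetry under conjugation,
\begin{equation}\label{eq:integral}
p_d(z)=\frac{d!}{\pi d^d}\,\Im\int_\Gamma e^{d\,h_z(g)}\,\frac{dg}{g}.
\end{equation}
Here $\Gamma$ is any path in the closed upper half of the punctured disc that goes from the positive real axis to the negative real axis.

\subsection{Two classical theorems}

We use the following results, both of which can be found in \cite[Chapter 3]{RS}.
\smallskip

\noindent\textbf{Grace--Walsh--Szeg\H{o}.} Let $F(y_1,\dots,y_d)$ be symmetric and affine in each variable. If $F(y,\dots,y)\neq0$ for all $y$ in a disc, then $F(y_1,\dots,y_d)\neq0$ whenever all the $y_i$ lie in that disc.
\smallskip

\noindent\textbf{Szeg\H{o}'s composition theorem.} Let $p\boxtimes_dq$ be the polynomial with coefficients $a_n^pa_n^q/\binom dn$. If the roots of $p$ and $q$ have moduli at most $r_1$ and $r_2$, then those of $p\boxtimes_dq$ have modulus at most $r_1r_2$.

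\section{Real roots from cumulants}\label{sec:main}

\subsection{Two real coordinates}

Put $\xi=g+\bar g$ and $\eta=|g|^2$. Define real polynomials $b_j$ and $c_j$ in $(\xi,\eta)$ by
\[
\sum_{j\geq0}b_js^j=\frac{1}{1-\xi s+\eta s^2},\qquad \sum_{j\geq0}c_js^j=\frac{1}{(1-\xi s+\eta s^2)^2},
\]
with $b_j=c_j=0$ for $j<0$. Since $1-\xi s+\eta s^2=(1-gs)(1-\bar gs)$, we have
\begin{equation}\label{eq:bc}
|b_j|\leq(j+1)|g|^j\qquad\text{and}\qquad|c_j|\leq\binom{j+3}{3}|g|^j .
\end{equation}
Consider the real-valued functions
\[
\beta:=\sum_n\kappa_nb_{n-1},\qquad\gamma:=\eta\sum_n\kappa_nb_{n-2},\qquad A:=\sum_n\kappa_nc_{n-2},\qquad B:=\sum_n\kappa_nc_{n-3}.
\]
In the Hermite case $R(g)=g$ they are $\beta=2\Re g$, $\gamma=|g|^2$, $A=1$ and $B=0$.

The relation $g^2=\xi g-\eta$ gives $g^n=b_{n-1}g-\eta b_{n-2}$ for $n\geq1$. Hence $gR(g)=\beta g-\gamma$, and
\begin{equation}\label{eq:key}
K(g)=\beta+\frac{1-\gamma}{g},\qquad\qquad g\,h_z'(g)=(z-\beta)\,g+\gamma-1 .
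\end{equation}
At a real point $x$ we have
\begin{equation}\label{eq:real}
\beta(x)=(xR(x))',\qquad \gamma(x)=x^2R'(x),\qquad \gamma'(x)=x\beta'(x).
\end{equation}
The generating functions give $\partial_\xi b_j=c_{j-1}$, $\partial_\eta b_j=-c_{j-2}$ and $b_j=c_j-\xi c_{j-1}+\eta c_{j-2}$. Therefore
\[
\partial_\xi\beta=A,\qquad\partial_\eta\beta=-B,\qquad\partial_\xi\gamma=\eta B,\qquad\partial_\eta\gamma=A-\xi B,
\]
and the Jacobian is a square:
\begin{equation}\label{eq:jacobian}
\frac{\partial(\beta,\gamma)}{\partial(\xi,\eta)}=A^2-\xi AB+\eta B^2=|A-gB|^2 .
\end{equation}

\begin{definition}
A real power series $R$ is \emph{admissible} if, for some $\rho>0$, it converges in a neighborhood of the disc $|g|\leq\rho$ and satisfies:
\begin{enumerate}[(i)]
\item $A>0$ for $|g|\leq\rho$;
\item $(xR(x))''>0$ for $-\rho\leq x\leq\rho$;
\item $\gamma>1$ for $\rho/2\leq|g|\leq\rho$.
\end{enumerate}
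\end{definition}

\begin{theorem}\label{thm:general}
An admissible series $R$ is the $R$-transform of a probability measure $\nu$ with a positive density on an interval $(e_-,e_+)$ and no mass elsewhere. For $1\leq k<d$, define $z_k$ by $\nu((z_k,\infty))=k/d$. Then, for every $d$, the roots of $p_d$ are real and satisfy
\[
e_+\geq\lambda_1>z_1>\lambda_2>z_2>\dots>z_{d-1}>\lambda_d\geq e_- .
\]
\end{theorem}

Until the end of its proof, $R$ is admissible. We write $H=\{|g|<\rho,\ \Im g>0\}$ and $u_z=\Re h_z$.

\subsection{The saddle points}

By \eqref{eq:real} and (ii), the function $\beta$ is strictly increasing on $[-\rho,\rho]$. The function $\gamma$ decreases strictly on $[-\rho,0]$, vanishes at $0$, and increases strictly on $[0,\rho]$. By (iii) there are exactly two points $x_-<0<x_+$ with $\gamma(x_\pm)=1$. We set
\[
e_\pm:=\beta(x_\pm)=K(x_\pm).
\]
For $\beta(-\rho)<z<\beta(\rho)$, let $x_z$ be the real solution of $\beta(x_z)=z$, and let
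\[
\mathcal V_z:=\{g\in H:\beta(g)=z\}.
\]
By \eqref{eq:key}, the critical points of $h_z$ in $H$ are exactly the points of $\mathcal V_z$ where $\gamma=1$.

\begin{lemma}\label{lem:ridge}
The set $\mathcal V_z$ is a smooth arc, parametrized by $r=|g|\in(|x_z|,\rho)$, which tends to $x_z$ as $r\downarrow|x_z|$. Along this arc $\gamma$ is strictly increasing, and $du_z/dr=(\gamma-1)/r$.
\end{lemma}

\begin{proof}
On the upper semicircle of radius $r$, the function $\beta$ is strictly increasing in $\xi$ by (i), and it runs from $\beta(-r)$ to $\beta(r)$. So the semicircle meets $\mathcal V_z$ exactly once if $r>|x_z|$, and not at all otherwise. The same monotonicity on the semicircle of radius $|x_z|$ identifies the limit point. Smoothness follows from $\partial_\xi\beta>0$.

By \eqref{eq:jacobian}, along $\mathcal V_z$ we have $d\gamma/d\eta=|A-gB|^2/A$. This is positive because $A>0$, $B$ is real and $g$ is not. Finally, $gh_z'=\gamma-1$ is real on $\mathcal V_z$, so there $du_z=\Re(gh_z'\,dg/g)=(\gamma-1)\,dr/r$.
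\end{proof}

\begin{lemma}\label{lem:saddle}
For $z\in(e_-,e_+)$, the function $h_z$ has exactly one critical point $g_z$ in $H$. It is non-degenerate, and it minimizes $u_z$ on $\mathcal V_z$. The measure $\nu(dz)=\frac1\pi\Im g_z\,dz$ on $(e_-,e_+)$ is a probability measure with $R$-transform $R$, and
\begin{equation}\label{eq:phase}
\Im h_z(g_z)=-\pi\,\nu((z,\infty)).
\end{equation}
\end{lemma}

\begin{proof}
For such $z$ we have $\gamma(x_z)<1$. Existence, uniqueness and the minimizing property then follow from Lemma \ref{lem:ridge} and (iii). At $g_z$, formula \eqref{eq:key} gives $dK=d\beta-d\gamma/g_z$. This is nonzero because $d\beta\neq0$ and $g_z$ is not real. Hence the critical point is non-degenerate, and it depends analytically on $z$.

Any limit point of $g_z$ as $z\to e_\pm$ satisfies $\beta=e_\pm$ and $\gamma=1$. By Lemma \ref{lem:ridge} we have $\gamma>1$ on $\mathcal V_{e_\pm}$, so the limit point is real and equals $x_\pm$. Thus $\Im h_z(g_z)$ tends to $0$ at $e_+$ and to $-\pi$ at $e_-$. Its derivative with respect to $z$ is $\Im g_z$. This proves \eqref{eq:phase} and shows that $\nu$ has mass one.

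As $z$ decreases from $e_+$ to $e_-$, the point $g_z$ describes a path $\Gamma$ from $x_+$ to $x_-$, on which $K(g_z)=z$. Consequently
\[
\int z^j\,\nu(dz)=-\frac1\pi\Im\int_\Gamma gK^jK'\,dg=-\Res_{0}\,(gK^jK')=\frac{1}{j+1}\Res_0K^{j+1},
\]
which is \eqref{eq:lagrange}.
\end{proof}

\subsection{Halving the angle}

The steepest descent paths of $u_z$ are the trajectories of the equation $\dot g=-|g|^2\,\overline{h_z'(g)}$. Write $\phi=\arg g$. By \eqref{eq:key} the equation reads $\dot g=(\beta-z)|g|^2-(\gamma-1)g$, and so
\begin{equation}\label{eq:flow}
\frac{d}{d\tau}h_z(g)=-|g\,h_z'(g)|^2,\qquad \dot\phi=(z-\beta)\Im g,\qquad \Im\dot g=(1-\gamma)\Im g .
\end{equation}

\begin{lemma}\label{lem:half}
Let $\beta(-\rho)<z<\beta(\rho)$. Let $g_0\in\overline H$ be a critical point of $h_z$ such that $\gamma(g_0)\leq1$ and $u_z\geq u_z(g_0)$ on $\mathcal V_z$. Consider a descent trajectory in $H$ that issues from $g_0$. Then $\beta-z$ has a constant nonzero sign on it.

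If $\beta>z$, there is a path $\Gamma_0$ in $\overline H\setminus\{0\}$ from the positive real axis to $g_0$ such that
\begin{equation}\label{eq:positive}
\Im\int_{\Gamma_0}e^{d\,(h_z(g)-h_z(g_0))}\,\frac{dg}{g}>0\qquad\text{for all }d\geq1 .
\end{equation}
If $\beta<z$, the same holds for a path from $g_0$ to the negative real axis.
\end{lemma}

\begin{proof}
On the trajectory we have $u_z<u_z(g_0)$, so it does not meet $\mathcal V_z$. This gives the first claim. The two cases are exchanged by replacing $g$, $z$ and $R(g)$ with $-\bar g$, $-z$ and $-R(-g)$. We may therefore assume that $\beta>z$. By \eqref{eq:flow}, the angle $\phi$ decreases strictly from its initial value $\phi_0=\arg g_0$.

We claim that $\phi$ reaches $\phi_0/2$. Let $r^*$ be the largest modulus of a point of $\overline H$ with $\gamma\leq1$. By (iii) we have $r^*<\rho/2$. Let $g$ be a point of the trajectory with $\phi\geq\phi_0/2$. Let $g_1=r_1e^{i\phi_1}$ be the last point up to $g$ at which $\gamma\leq1$, allowing $g_1=g_0$ or $g_1=g$. Between $g_1$ and $g$ the imaginary part decreases, by \eqref{eq:flow}. Since $\sin\phi/\phi$ is decreasing on $(0,\pi]$,
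\[
|g|\leq r_1\frac{\sin\phi_1}{\sin\phi}\leq r_1\frac{\phi_1}{\phi}\leq 2r^*<\rho .
\]
The trajectory also stays away from $0$, where $u_z$ tends to $+\infty$. So if it never reached the angle $\phi_0/2$, it would eventually remain in a compact subset of $H$. It would then accumulate at a critical point with $u_z<u_z(g_0)$. This is impossible, since all critical points in $H$ lie on $\mathcal V_z$.

Let $g_*$ be the point of the trajectory with argument $\phi_0/2$, and put $M=e^{d(u_z(g_*)-u_z(g_0))}$. We take $\Gamma_0$ to be the circular arc from $|g_*|$ to $g_*$, followed by the trajectory run backwards from $g_*$ to $g_0$.

On the trajectory, the exponential in \eqref{eq:positive} is real and larger than $M$, and $\Im(dg/g)=d\phi>0$. This part contributes more than $M\phi_0/2$.

On the circular arc we have $\beta\geq\beta(g_*)>z$, by (i). There $\partial_\phi u_z=-\Im(gh_z')=(\beta-z)\Im g\geq0$, so the exponential has modulus at most $M$. This part contributes at most $M\phi_0/2$ in absolute value.
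\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The measure $\nu$ is given by Lemma \ref{lem:saddle}. Fix $z=z_k$. Near $g_z$ there is a holomorphic coordinate $w$ in which $h_z=h_z(g_z)-w^2$. The two descent trajectories from $g_z$ are the two halves of the real $w$-axis. The smooth arc $\mathcal V_z$ lies in the set $\Re w^2\leq0$, so it crosses this axis transversally. Since $d\beta\neq0$, we have $\beta>z$ on one trajectory and $\beta<z$ on the other.

We join the two paths given by Lemma \ref{lem:half} and use the result as $\Gamma$ in \eqref{eq:integral}. By \eqref{eq:phase}, the number $e^{d\,h_z(g_z)}$ is real and has sign $(-1)^k$. Therefore
\[
(-1)^kp_d(z_k)>0\qquad\text{for }1\leq k\leq d-1 .
\]
As $p_d$ is monic of degree $d$, it has exactly one root in each of the $d$ open intervals into which the $z_k$ divide $\R$.

It remains to locate the extreme roots. Let $e_+<z<\beta(\rho)$, so that $x_z>x_+$. On $(0,\rho]$ we have $K'(x)=(\gamma(x)-1)/x^2$. Hence there is a unique $g_0\in(0,x_+)$ with $K(g_0)=z$, and $h_z''(g_0)>0$. By \eqref{eq:key} we have $K(x_z)<z$, and so $h_z'>0$ on $(g_0,x_z]$. Together with Lemma \ref{lem:ridge}, this gives $u_z>u_z(x_z)>u_z(g_0)$ on $\mathcal V_z$.

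A descent trajectory leaves $g_0$ vertically upwards, and $\beta(g_0)<z$. Since $h_z(g_0)$ is real, Lemma \ref{lem:half} and \eqref{eq:integral} give $p_d(z)>0$. Letting $z\downarrow e_+$ yields $\lambda_1\leq e_+$. The bound $\lambda_d\geq e_-$ follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:admissible}
If $(\kappa_n)_{n\geq1}$ is real, $\kappa_2=1$ and \eqref{eq:criterion} holds, then $R$ is admissible.
\end{lemma}

\begin{proof}
Choose $\rho$ with $4/\sqrt3<\rho<7/3$, and put $S(r)=\sum_{n\geq3}\binom{n+1}{3}|\kappa_n|r^{n-2}$. Then $S(r)<r/\rho$ for $0<r\leq\rho$. For $n\geq3$ we have $\binom n2\leq\binom{n+1}3$ and $n-1\leq\frac12\binom{n+1}{3}$. By \eqref{eq:bc}, at points of modulus $r\leq\rho$,
\[
A\geq1-S(r)>0,\qquad \tfrac12(xR(x))''\geq1-S(r)>0,\qquad\gamma\geq r^2\Big(1-\frac{r}{2\rho}\Big).
\]
The last bound is increasing in $r\in[0,\rho]$, and at $r=\rho/2$ it equals $3\rho^2/16>1$.
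\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale so that $\kappa_2=1$, and set $\kappa_n=0$ for $n>d$. The first assertion follows from Lemma \ref{lem:admissible} and Theorem \ref{thm:general}. If $|\kappa_n|\leq15^{2-n}$, then the sum in \eqref{eq:criterion} is at most $(1-\frac7{45})^{-4}-1<0.97$.
\end{proof}

\section{Polynomials with non-real roots}\label{sec:complex}

\subsection{A bound for the cumulants}

The next estimate is uniform in the degree. Its first step is a crude form of Szeg\H{o}'s result on the partial sums of the exponential series \cite{Sz24}.

\begin{lemma}\label{lem:bound}
For every monic polynomial $p$ of degree $d$, and for $2\leq n\leq d$,
\[
|\kappa_n^d(p)|\leq64\,W(p)\,\big(8\rad(p)\big)^{n-2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\sum_i\lambda_i=0$ and $\rad(p)=1$. The polynomial
\[
F(y_1,\dots,y_d):=\sum_{n=0}^d\frac{d^n}{(d)_n}\,e_n(y_1,\dots,y_d)
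\]
is symmetric and affine in each variable, and $\hat p(g)=F(-g\lambda_1,\dots,-g\lambda_d)$. On the diagonal it equals $E(dy)$, where $E(w)=\sum_{n\leq d}w^n/n!$. Since $(e^{-w}E(w))'=-e^{-w}w^d/d!$ and $d^d\leq e^dd!$, for $|w|\leq d/4$ we have
\[
|e^{-w}E(w)-1|\leq\frac{e^{|w|}|w|^{d+1}}{(d+1)!}\leq\frac14\Big(\frac{e^{5/4}}{4}\Big)^d<1 .
\]
By the Grace--Walsh--Szeg\H{o} theorem, $F\neq0$ when all $|y_i|\leq1/4$.

Now let $|g|\leq1/8$ and $y_i=-g\lambda_i$. Fix $i\neq j$, add $w$ to both $y_i$ and $y_j$, and divide the value of $F$ by $F(y)$. The result is a polynomial in $w$ of degree at most two, with constant term $1$ and no roots in $|w|\leq1/8$. Its quadratic coefficient is $\partial_i\partial_jF/F$, and hence $|\partial_i\partial_jF/F|\leq64$ at $y$.

Symmetry gives $\partial_iF-\partial_jF=(y_j-y_i)\,\partial_i\partial_jF$. Using $\sum_iy_i=0$, we obtain
\[
g\,\hat p\,'(g)=\sum_iy_i\,\partial_iF=\frac1d\sum_{i<j}(y_i-y_j)(\partial_iF-\partial_jF)=-\frac{g^2}{d}\sum_{i<j}(\lambda_i-\lambda_j)^2\,\partial_i\partial_jF .
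\]
Since $\sum_{i<j}|\lambda_i-\lambda_j|^2=d^2W(p)$, the function $-\hat p\,'(g)/(d\,g\,\hat p(g))$ is holomorphic and bounded by $64W(p)$ on $|g|\leq1/8$. By \eqref{eq:symbol}, its coefficient of $g^{n-2}$ is $\kappa_n^d(p)$ for $2\leq n\leq d$. Cauchy's estimate finishes the proof.
\end{proof}

\begin{corollary}\label{cor:lyapunov}
Let $\kappa_n=\sum_jt_j\kappa_n^d(p_j)$, where the $p_j$ and $t_j$ are real. Assume that $V=\sum_jt_j\Var(p_j)\neq0$, and define $L$ by \eqref{eq:L}. Then $\kappa_2$ has the sign of $V$, and
\[
|\kappa_n|\leq(512L)^{n-2}\,|\kappa_2|^{n/2}\qquad\text{for }3\leq n\leq d .
\]
\end{corollary}

\begin{proof}
Put $W=\sum_j|t_j|W(p_j)$ and $r=\max_j\rad(p_j)$. Then $\kappa_2=\frac d{d-1}V$ and $|V|\leq W$. By Lemma \ref{lem:bound},
\[
\frac{|\kappa_n|}{|\kappa_2|^{n/2}}\leq\frac{64W}{|V|}\Big(\frac{8r}{|V|^{1/2}}\Big)^{n-2}\leq\Big(\frac{512\,rW}{|V|^{3/2}}\Big)^{n-2}.\qedhere
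\]
\end{proof}

\subsection{Sums, derivatives and heat flow}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Since $512\cdot10^{-4}<1/15$, this follows from Corollary \ref{cor:lyapunov} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derivatives}]
We may assume that $p$ is monic and $\ell\geq2$. Put $t=d/\ell$. By fact (c) of Section \ref{sec:prelim}, a dilation of $D^{d-\ell}p$ has cumulants $t\kappa_n^d(p)$ for $n\leq\ell$. We apply Corollary \ref{cor:lyapunov} to the single polynomial $p$ with weight $t$. Since $\rad(p)\leq2$ and $W(p)\leq1$,
\[
L=\frac{\rad(p)\,W(p)}{t^{1/2}\,|\Var(p)|^{3/2}}\leq2\sqrt{c_0}.
\]
If $\Var(p)>0$, Theorem \ref{thm:main} applies when $c_0\leq10^{-9}$. If $\Var(p)<0$, Proposition \ref{prop:negative} applies when $1024\sqrt{c_0}\leq\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
For large $d$ the polynomials in question are real-rooted, by Theorem \ref{thm:derivatives}. Their roots lie in $[-1/\theta,1/\theta]$ by the Gauss--Lucas theorem. By facts (a) and (c), their finite free cumulants converge to $\kappa_n/\theta$. Hence their moments converge, and on a fixed compact interval this implies weak convergence.
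\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
If $\rad(p)=0$, the flow produces Hermite polynomials. Otherwise we rescale so that $p$ is monic and $\rad(p)=1$. By fact (b), the polynomial $e^{-sD^2/2}p$ has $\kappa_2\geq ds-2\geq1600$. By Lemma \ref{lem:bound} it has $|\kappa_n|\leq8^n$ for $n\geq3$. Thus $|\kappa_n|/\kappa_2^{n/2}\leq5^{-n}$, and the sum in \eqref{eq:criterion} is at most $\frac1{25}\big((15/8)^4-1\big)<1$.
\end{proof}

\section{Real-rooted limits and examples}\label{sec:examples}

\subsection{Proof of Theorem \ref{thm:limits}}

Part (i) follows from Lemma \ref{lem:admissible} and Theorem \ref{thm:general}, after rescaling.

For part (ii), approximate $\mu$ by the root distributions of polynomials whose roots lie in its support. Passing to the limit in Lemma \ref{lem:bound} gives $|\kappa_n(\mu)|\leq64\sigma^2(8r)^{n-2}$. As in Corollary \ref{cor:lyapunov}, the cumulants of $\mu^{\boxplus t}$ then satisfy $|\kappa_n|\leq(512L)^{n-2}\kappa_2^{n/2}$ with $L=r/(\sigma\sqrt t)\leq10^{-4}$. So part (i) applies.

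For part (iii), rescale so that $\sigma=1$. The free L\'evy--Khintchine formula \cite[Lecture 13]{NS} gives $\kappa_n=\int s^{n-2}\varrho(ds)$ for $n\geq2$, where $\varrho$ is a probability measure supported in $[-b,b]$ for some $b<1/3$. Take $\rho=3$. The generating functions of $b_j$ and $c_j$ give
\[
A=\int\frac{\varrho(ds)}{|1-sg|^4},\qquad(xR(x))''=\int\frac{2\,\varrho(ds)}{(1-sx)^3},\qquad\gamma=\int\frac{|g|^2\,\varrho(ds)}{|1-sg|^2}.
\]
The first two quantities are positive. The third is at least $|g|^2/(1+b|g|)^2$, which exceeds $1$ for $|g|\geq3/2$. Hence $R$ is admissible, and Theorem \ref{thm:general} applies. \qed

\subsection{Examples}

\begin{example}[Failure of Cram\'er's theorem, uniformly in the degree]
For $d\geq3$, let $p_\pm$ have $\kappa_2=1/2$, $\kappa_3=\pm1/30$, and all other cumulants zero. Both polynomials satisfy \eqref{eq:criterion}, so they are real-rooted, and $p_+\boxplus_dp_-$ is the Hermite polynomial. This is a finite version of the decomposition in \cite{BV}.
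\end{example}

\begin{example}[The constant in Theorem \ref{thm:main}]\label{ex:seven}
Let $\kappa_1=0$, $\kappa_2=1$ and $\kappa_n=-7^{2-n}$ for $n\geq3$. Then $K(g)=1/g+2g-g/(1-g/7)$. For $0<g<7$, H\"older's inequality gives
\[
K'(g)=2-\frac1{g^2}-\frac{1}{(1-g/7)^2}\leq2-(1+7^{-2/3})^3<0 .
\]
So $K$ maps $(0,7)$ onto $\R$ and has a real-analytic inverse.

Suppose that $p_d$ were real-rooted for infinitely many $d$. The limiting moments grow at most exponentially, so they would be the moments of a compactly supported probability measure on $\R$. Its Cauchy transform agrees with the inverse of $K$ near $+\infty$. By analytic continuation, it would extend analytically across the whole real line with real values. This contradicts the Stieltjes inversion formula.
\end{example}

\begin{example}[The exponent in Theorem \ref{thm:derivatives}]\label{ex:cubic}
Let $0<v\leq1/3$, let $d$ be a multiple of $3$, and take $p(x)=(x^3-\frac32vx-\frac12)^{d/3}$. Its roots lie in the closed unit disc, and $\Var(p)=v$. For $\ell\geq3$, the monic multiple of $D^{d-\ell}p$ has coefficients $a_1=0$ and
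\[
a_2=-\frac{v\,(\ell)_2}{2(d-1)},\qquad a_3=\frac{(\ell)_3}{6(d-1)(d-2)},\qquad a_4=\frac{v^2\,(\ell)_4}{8(d-1)(d-2)}.
\]
The power sums of its roots are $P_2=-2a_2$, $P_3=3a_3$ and
\[
P_4=2a_2^2-4a_4\leq\frac{v^2(\ell)_2\,(2\ell-3)}{(d-1)^2}.
\]
If these roots are real, then $P_3^2\leq P_2P_4$. Since $2\ell-3\leq3(\ell-2)$, this forces $\ell\leq2+12v^3d$.
\end{example}

\begin{example}[The time in Theorem \ref{thm:heat}]
For even $d$, the polynomial $p=(x^2+1)^{d/2}$ has $\rad(p)=1$ and $\Var(p)=-1$. By facts (a) and (b), the polynomial $e^{-sD^2/2}p$ has negative variance for $s<1/(d-1)$, so it is not real-rooted.
\end{example}

\begin{example}[Real powers]
For $p=x^{d-1}(x-1)$ we have $\rad(p)^2/\Var(p)=d-1$, and $p^{\boxplus_dt}$ is a rescaled Laguerre polynomial $L_d^{(t-d)}$. It has non-real roots for every non-integer $t\in(0,d-2)$ \cite[Theorem 6.73]{Sz39}. So the threshold stated after Theorem \ref{thm:sums} has the right order.
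\end{example}

\begin{thebibliography}{CFKT22}

\bibitem[AGP23]{AGP} O. Arizmendi, J. Garza-Vargas and D. Perales. Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions. \emph{Trans. Amer. Math. Soc.} 376, 2023. arXiv:2108.08489.

\bibitem[AP18]{AP} O. Arizmendi and D. Perales. Cumulants for finite free convolution. \emph{J. Combin. Theory Ser. A} 155, 2018.

\bibitem[BV95]{BV} H. Bercovici and D. Voiculescu. Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables. \emph{Probab. Theory Related Fields} 103, 1995.

\bibitem[dB50]{dB} N. G. de Bruijn. The roots of trigonometric integrals. \emph{Duke Math. J.} 17, 1950.

\bibitem[Cam24]{Cam} A. Campbell. Free infinite divisibility, fractional convolution powers, and Appell polynomials. Preprint, 2024.

\bibitem[CJ26]{CJ} A. Campbell and J. Jalowy. P\'olya--Schur problems and free probability. arXiv:2605.31356, 2026.

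\bibitem[CMP25]{CMP} J. Campbell, R. Morales and D. Perales. Even hypergeometric polynomials and finite free commutators. \emph{SIGMA} 21, Paper 108, 2025.

\bibitem[CFKT22]{CFKT} G.-S. Cheon, T. Forg\'acs, H. Kim and K. Tran. On combinatorial properties and the zero distribution of certain Sheffer sequences. \emph{J. Math. Anal. Appl.} 514, 2022.

\bibitem[CCS87]{CCS} T. Craven, G. Csordas and W. Smith. The zeros of derivatives of entire functions and the P\'olya--Wiman conjecture. \emph{Ann. of Math.} 125, 1987.

\bibitem[GORZ19]{GORZ} M. Griffin, K. Ono, L. Rolen and D. Zagier. Jensen polynomials for the Riemann zeta function and other sequences. \emph{Proc. Natl. Acad. Sci. USA} 116, 2019.

\bibitem[HP26]{HP} B. C. Hall and D. Perales. Repeated differentiation of deterministic polynomials with asymptotically radial root distributions. arXiv:2607.16954, 2026.

\bibitem[Hei26]{Hei} O. Hein\"avaara. Convolution comparison measures. arXiv:2602.10373, 2026.

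\bibitem[HJK25]{HJK} A. H\"ofert, J. Jalowy and Z. Kabluchko. Zeros of polynomial powers under the heat flow. Preprint, 2025.

\bibitem[HK23]{HK} J. Hoskins and Z. Kabluchko. Dynamics of zeroes under repeated differentiation. \emph{Exp. Math.} 32, 2023.

\bibitem[HS22]{HS} J. Hoskins and S. Steinerberger. A semicircle law for derivatives of random polynomials. \emph{Int. Math. Res. Not.}, 2022.

\bibitem[Jal26]{Jal} J. Jalowy. Heat flow and repeated differentiation of polynomials with i.i.d.\ roots. arXiv:2609.24867, 2026.

\bibitem[Kim90]{Kim} Y.-O. Kim. A proof of the P\'olya--Wiman conjecture. \emph{Proc. Amer. Math. Soc.} 109, 1990.

\bibitem[LR18]{LR} J. Leake and N. Ryder. On the further structure of the finite free convolutions. arXiv:1811.06382, 2018.

\bibitem[Mar21]{Mar} A. W. Marcus. Polynomial convolutions and (finite) free probability. arXiv:2108.07054, 2021.

\bibitem[MSS22]{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields} 182, 2022.

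\bibitem[NS06]{NS} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem[O'R26]{OR} S. O'Rourke. Repeated differentiation of random polynomials with i.i.d.\ rotationally invariant roots. arXiv:2609.23909, 2026.

\bibitem[RS02]{RS} Q. I. Rahman and G. Schmeisser. \emph{Analytic Theory of Polynomials}. Oxford University Press, 2002.

\bibitem[Ste23]{Ste} S. Steinerberger. Free convolution powers via roots of polynomials. \emph{Exp. Math.} 32, 2023.

\bibitem[Sze24]{Sz24} G. Szeg\H{o}. \"Uber eine Eigenschaft der Exponentialreihe. \emph{Sitzungsber. Berl. Math. Ges.} 23, 1924.

\bibitem[Sze39]{Sz39} G. Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 1939.

\end{thebibliography}

\appendix

\section{Negative variance}\label{app:negative}

\begin{proposition}\label{prop:negative}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $p$ be a real monic polynomial of degree $d\geq2$ whose cumulants satisfy $\kappa_2<0$ and $|\kappa_n|\leq\varepsilon_0^{n-2}|\kappa_2|^{n/2}$ for $3\leq n\leq d$. Then $p$ has no real root if $d$ is even, and exactly one if $d$ is odd.
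\end{proposition}

\begin{proof}
It suffices to show that $p'>0$ on $\R$ when $d$ is odd and the hypothesis holds with $2\varepsilon_0$. Indeed, suppose that $d$ is even. Consider the polynomial of degree $d+1$ with cumulants $(1+1/d)^{n-1}\kappa_n$ for $n\leq d$, and with last cumulant zero. It satisfies the hypothesis with $2\varepsilon_0$, and by fact (c) its derivative is $(d+1)p$.

So let $d$ be odd, and normalize to $\kappa_1=0$ and $\kappa_2=-1$. Set $\kappa_n=0$ for $n>d$, and write $\Phi(g)=-g^2/2+\Psi(g)$. We choose $\varepsilon_0$ so small that $|\Psi|$, $|\Psi'|$ and $|\Psi''|$ are at most $1/4$ on $|g|\leq40$. This choice does not depend on $d$.
\bigskip

\emph{Step 1: A bound for the roots.} Since $|\Phi|\leq1$ on the unit disc, the Taylor coefficients of $e^{-d\Phi}$ have modulus at most $e^d$. For $|g|\leq1/8$, it follows from \eqref{eq:symbol} that
\[
|\hat p(g)-e^{-d\Phi(g)}|\leq (e/8)^d<e^{-d}\leq|e^{-d\Phi(g)}| .
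\]
Hence $\hat p(g)=\prod_{i=1}^d(1-\zeta_ig)$ with $|\zeta_i|\leq8$. Comparing coefficients gives $p=\prod_i(x-\zeta_i)\boxtimes_d\hat L$, where $\hat L$ is the monic multiple of the Laguerre polynomial $L_d^{(0)}(dx)$. The roots of $\hat L$ lie in $[0,4]$. By Szeg\H{o}'s composition theorem the roots of $p$, and hence those of $p'$, have modulus at most $32$. It is therefore enough to consider real $z$ with $|z|\leq32$.
\bigskip

\emph{Step 2: Two level curves.} Write $g=x+iy$ with $|x|\leq35$ and $0<y\leq3$, and put $\phi=\arg g$. Then
\[
\Im h_z=y\,(z+x-\psi)-\phi,\qquad\text{where }\psi:=\Im\Psi(g)/y\text{ satisfies }|\psi|\leq1/4 .
\]
Moreover $\partial_x\Im h_z=\Im h_z'=y-\Im\Psi'(g)+y/|g|^2>0$. We have $\Im h_z>0$ at $x=35$, and $\Im h_z<-\pi$ at $x=-35$. So the equations $\Im h_z=0$ and $\Im h_z=-\pi$ define smooth curves $x=x_0(y)$ and $x=x_1(y)$, with $x_1<x_0$.

The ratio $\phi/y$ is bounded on the first curve, and $(\pi-\phi)/y$ is bounded on the second. As $y\downarrow0$, the curves therefore tend to the unique positive and the unique negative zero of $h_z'$ in $[-35,35]$. On both curves $dy=\Im(1/h_z')\,du_z$, so $u_z=\Re h_z$ decreases as $y$ increases.

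At height $y=3$, the two defining equations give $x_0-x_1\leq\frac12+\frac\pi3<3$. At this height $u_z$ is convex in $x$, because $\partial_x^2u_z=\Re(1-\Psi''+g^{-2})>0$.
\bigskip

\emph{Step 3: The sign.} Differentiating \eqref{eq:integral} shows that $p'(z)$ is a positive multiple of $\Im\int_\Gamma e^{d\,h_z}\,dg$. Let $\Gamma$ go up the first curve to height $3$, then horizontally to the second curve, and then down. Let $M_0$ and $M_1$ be the values of $e^{d\,u_z}$ at the two corners.

Since $d$ is odd, the integrand is positive on the first curve and negative on the second. The two curves therefore contribute at least $3M_0$ and $3M_1$. By convexity, the horizontal segment contributes less than $3\max(M_0,M_1)$ in absolute value. Hence $p'(z)>0$.
\end{proof}

\end{document}
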